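# Noether's four decomposition theorems by division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Emmy Noether's *Idealtheorie in Ringbereichen*. It covers all four of her decompositions, the multiplicities of the primes, the isolated ideals, and rings without identity. The simplification lies in the uniqueness theorem. One operation, dividing an intersection by some of its components, yields everything in that theorem except the number of irreducible components, for which we keep the classical exchange argument. The uniqueness of the relatively prime decomposition takes a few lines and needs neither primary ideals nor a chain condition.

## 1. The theorem

Throughout, $R$ is a commutative ring, not necessarily with identity. It is *Noetherian* if every ideal is finitely generated. Ascending chains of ideals then stop, because their unions are finitely generated, so every nonempty set of ideals has a maximal member.

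For an ideal $X$ and a subset or element $T$ of $R$, define the ideals
$$X:T=\{r\in R: rT\subseteq X\},\qquad \sqrt X=\{r\in R: r^n\in X\text{ for some }n\ge1\}.$$

A proper ideal $Q$ is *irreducible* if it is not an intersection of two (equivalently, finitely many) strictly larger ideals. It is *primary* if $Q:b=Q$ for every $b\notin\sqrt Q$. Its radical $\sqrt Q$ is then Noether's associated prime (see §6), which may equal $R$ when there is no identity.

Ideals $X,Y$ are *relatively prime* if $X:Y=X$ and $Y:X=Y$. When $R$ has an identity, they are *coprime* if $X+Y=R$. Coprime ideals are relatively prime: if $1=x+y$ with $x\in X$, $y\in Y$, and $rY\subseteq X$, then $r=rx+ry\in X$.

A *decomposition* of $I$ expresses $I$ as a finite intersection of proper ideals, its *components*. The empty intersection is $R$. A decomposition is *irredundant* if no component can be omitted. It is *reduced* if, in addition, no component can be replaced by a strictly larger ideal. Noether considers four types.

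1. The components are pairwise coprime, and none is a finite intersection of pairwise coprime, strictly larger ideals. As in [N, §8], this type presupposes an identity.
2. The same, with "relatively prime" in place of "coprime". No identity is required.
3. The decomposition is irredundant, the components are primary, and no two have a primary intersection.
4. The decomposition is irredundant and the components are irreducible.

**Theorem** (Noether [N, Introduction and §§2–8]). *Let $I$ be a proper ideal of a Noetherian ring $R$.*

**(a)** *$I$ has a decomposition of each type. Irreducible ideals are primary.*

**(b)** *The decompositions of types 1 and 2 are unique up to order.*

**(c)** *Any two decompositions of type 3, and any two of type 4, have the same number of components and the same radicals, counted with multiplicity.* We call these radicals the *primes of $I$*.

**(d)** *In a decomposition of type 3 or 4, a component whose radical contains the radical of no other component occurs in every decomposition of that type. More generally, call $A$ isolated if $I=A\cap L$, where no prime of $L$ is contained in a prime of $A$. An isolated ideal $A$ is determined by $I$ and the primes of $A$.*

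**(e)** *The four decompositions can be chosen reduced, each arising from the preceding one by decomposing its components. In type 1 the intersection is also the product.*

## 2. Previous proofs and what is new

The shortest previous proofs that I know are the following.

- **Existence.** A maximal counterexample gives irreducible decompositions, and the chain $Q:b^n$ shows that irreducible ideals are primary [AM, 7.11–7.12]. This streamlines Noether's argument.
- **The number of irreducible components.** This is Noether's exchange argument [N, §3], known for modular lattices as the Kurosh–Ore theorem.
- **The primes in type 3.** They are characterized as the primes of the form $\sqrt{I:x}$ [AM, 4.4–4.5], or as prime annihilators [E, Ch. 3]. Krull [K2, Satz 12] characterizes them through isolated components. Berger's account of that approach [B, §1] uses multiplicative sets and prime avoidance.
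- **Their multiplicities in type 4.** Noether shows that the intermediate decompositions in the exchange are irredundant, and follows the radicals through them [N, §§3–4]. A modern alternative uses injective hulls and localized socles [CQT, §§2–3].
- **Isolated ideals.** These are treated by localization [AM, 4.8–4.10], by saturation [Y, 0.3], or by cancellation after the primes are known to be unique [N, §7].
- **Types 1 and 2.** For type 2, Noether first proves the uniqueness of the primes. She then translates relative primality into a condition on primes, partitions the primes into connected groups, and cancels [N, §6]. A second grouping gives type 1 [N, §8]. Type 1 alone can also be treated with idempotents.

The contribution here is a proof with two simplifications.

**First, types 1 and 2 are handled by one direct argument** (§3). Division preserves relative primality, and each component is obtained from $I$ by a division. These two facts give uniqueness at once. The translation into primes and both groupings disappear. The result is also stronger: *part (b) holds in every commutative ring*, whether or not $I$ has a primary decomposition.

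**Second, the primes and their multiplicities need no argument of their own** (§5). We prove the invariance of isolated components first, by one division, for decompositions that may be redundant. The primes are then read off by comparing two invariant ideals, and their multiplicities by subtracting two invariant numbers. This follows Krull's order of ideas, but removes its apparatus and also yields the multiplicities.

The proof therefore uses no localization, prime avoidance, description of primes by annihilators, socles, or tracking of radicals through exchanges. The proofs of (a)–(d) do not even use that the radicals are prime. No new tool replaces these: we need only the elementary rules for ideal quotients.

I do not claim to shorten the existence argument or the exchange argument. Both are classical and are proved in full below. Noether notes in footnotes to §§6 and 8 that existence for types 1 and 2, and uniqueness for type 1, can be proved directly. The use of quotients in this subject is also old; see [N, §6] and Krull's paper [K1], which I cite from memory. I have not found the uniqueness proof for type 2, or this form of the deduction of (c), in the literature.

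## 3. Division, and the proof of (b)

No chain condition is used in this section.

A *division* is an operator on ideals of the form
$$\delta X=(\cdots((X:T_1):T_2)\cdots):T_r,\qquad r\ge0.$$
The order of the $T_k$ is immaterial, since $R$ is commutative. Directly from the definition,
$$X\subseteq\delta X,\qquad \delta(X\cap Y)=\delta X\cap\delta Y,\qquad \delta(X:Y)=(\delta X):Y,$$
and $\delta X=R$ if $X$ contains some $T_k$. Consequently, if $I=\bigcap_i Q_i$ is a finite intersection and $\delta$ is division by all the $Q_i$ with $i$ outside a set $S$, then
$$\delta I=\bigcap_{i\in S}\delta Q_i. \tag{1}$$

Let $X\perp Y$ mean "coprime" when treating type 1, and "relatively prime" when treating type 2.

**Lemma 1.**

(i) *If $X\perp Y$, then $\delta X\perp\varepsilon Y$ for all divisions $\delta,\varepsilon$.*

(ii) *If $I=A_1\cap\dots\cap A_m$ with the $A_i$ pairwise $\perp$, then $A_i=\delta I$, where $\delta$ is division by the other components.*

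*Proof.* (i) Coprime ideals remain coprime when enlarged. For relatively prime ideals, $Y\subseteq\varepsilon Y$ gives
$$\delta X\subseteq(\delta X):(\varepsilon Y)\subseteq(\delta X):Y=\delta(X:Y)=\delta X,$$
and symmetrically $(\varepsilon Y):(\delta X)=\varepsilon Y$.

(ii) By (1), $\delta I=\delta A_i$. This equals $A_i$ because $A_i:A_k=A_i$ for $k\ne i$. ∎

**Proof of (b).** Let $I=\bigcap_i A_i=\bigcap_j B_j$ be two decompositions, both of type 1 or both of type 2. Fix $i$. By Lemma 1 there is a division $\delta$ with
$$A_i=\delta I=\bigcap_j\delta B_j,$$
and the $\delta B_j$ are pairwise $\perp$. By the definition of the type, they cannot all be strictly larger than $A_i$. So $A_i=\delta B_j\supseteq B_j$ for some $j$.

By symmetry, $B_j\supseteq A_k$ for some $k$. If $k\ne i$, then $A_i=A_i:A_k=R$, which is excluded. Hence $k=i$ and $A_i=B_j$. By symmetry again, the two decompositions have the same components. No component is repeated, since $A:A=R$. ∎

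## 4. The proof of (a)

**Types 1, 2 and 4.** Fix one of these types, and suppose that $I$ is maximal among the proper ideals with no decomposition of that type. The one-term decomposition of $I$ does not qualify. So $I=X_1\cap\dots\cap X_r$ with every $X_k$ strictly larger than $I$, and with the $X_k$ pairwise $\perp$ in types 1 and 2. Discard any $X_k$ equal to $R$. By maximality, each remaining $X_k$ has a decomposition of the required type. Put these decompositions together.

For type 4, delete redundant components one at a time. For types 1 and 2, each component of $X_k$ has the form $\delta X_k$ by Lemma 1(ii), so components of different $X_k$ are $\perp$ by Lemma 1(i). In each case $I$ has a decomposition of the required type, a contradiction.

**Irreducible ideals are primary.** Let $Q$ be irreducible and $b\in R$. Choose $n\ge1$ with $Q:b^n=Q:b^{n+1}$. Then
$$Q=(Q:b)\cap(Q+b^nR).$$
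Indeed, if $x=q+b^nr$ with $q\in Q$ and $bx\in Q$, then $b^{n+1}r\in Q$. Hence $b^nr\in Q$, and $x\in Q$. By irreducibility, either $Q:b=Q$ or $b^nR\subseteq Q$. In the second case $b^{n+1}\in Q$.

**Type 3.** We now know that $I$ has a decomposition into primary ideals. One with the fewest components is of type 3. ∎

## 5. The proofs of (c) and (d)

Call a set $\Sigma$ of ideals a *lower set* if every ideal contained in a member of $\Sigma$ belongs to $\Sigma$.

**Lemma 2.** *Let $\Sigma$ be a lower set, and let $I=\bigcap_iQ_i$ be any decomposition into primary ideals, possibly redundant. Then*
$$I_\Sigma=\bigcap_{\sqrt{Q_i}\in\Sigma}Q_i$$
*depends only on $I$ and $\Sigma$.*

*Proof.* Let $D$ be a component of a second such decomposition, with $\sqrt D\in\Sigma$. Let $\delta$ be division by those $Q_i$ for which $\sqrt{Q_i}\notin\Sigma$. None of these lies in $\sqrt D$, for otherwise $\sqrt{Q_i}\subseteq\sqrt D$. Since $D$ is primary, it follows that $\delta D=D$. By (1),
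$$\bigcap_{\sqrt{Q_i}\in\Sigma}Q_i\ \subseteq\ \delta I\ \subseteq\ \delta D=D.$$
Intersect over all such $D$, and then interchange the two decompositions. ∎

**Lemma 3** (Noether's exchange argument). *All type 4 decompositions of $I$ have the same number of components.*

*Proof.* Let $I=Q_1\cap\dots\cap Q_m=D_1\cap\dots\cap D_n$ be two of them.

Suppose $I=Q\cap A$, with $Q$ irreducible and $A$ any ideal. The surjection $R/I\to R/Q$ is injective on $A/I$. The ideals $(D_j\cap A)/I$ lie in $A/I$ and have zero intersection, so their images are ideals of $R/Q$ with zero intersection. As $Q$ is irreducible, one image is zero. Thus $I=D_j\cap A$ for some $j$.

Use this to replace $Q_1,\dots,Q_m$, one after another, by members of the second decomposition. Then $I$ is an intersection of at most $m$ of the $D_j$, so $n\le m$ by irredundancy. By symmetry $m=n$. ∎

Write $\ell(I)$ for this number, and put $\ell(R)=0$.

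**Proof of (c).** Fix an ideal $P$. Let $I_{\le P}$ and $I_{<P}$ be the ideals that Lemma 2 attaches to the lower sets $\{X:X\subseteq P\}$ and $\{X:X\subsetneq P\}$. In any primary decomposition, the two subfamilies defining them differ exactly by the components with radical $P$.

A subfamily of an irredundant decomposition is an irredundant decomposition of its own intersection. So in every irredundant primary decomposition of $I$,
$$P\text{ occurs as a radical}\iff I_{\le P}\ne I_{<P},$$
and in every decomposition of type 4,
$$P\text{ occurs exactly }\ \ell(I_{\le P})-\ell(I_{<P})\ \text{ times.}$$
Both the condition and the number depend only on $I$ and $P$.

Finally, in type 3 no radical occurs twice. For if $Q,Q'$ are primary with radical $P$, then $Q\cap Q'$ has radical $P$ and satisfies $(Q\cap Q'):b=Q\cap Q'$ for $b\notin P$, so it is primary. ∎

**Proof of (d).** Let $Q$ be a component whose radical $P$ contains the radical of no other component. Then $Q=I_{\le P}$. By (c), every decomposition of the same type has exactly one component with radical contained in $P$. That component is also $I_{\le P}$.

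Now let $I=A\cap L$ as in (d), and let $\Sigma$ consist of the ideals contained in some prime of $A$. Put together type 3 decompositions of $A$ and $L$. In the resulting primary decomposition of $I$, the components with radical in $\Sigma$ are exactly those of $A$. Hence $A=I_\Sigma$. ∎

This completes the proof of existence and uniqueness.

## 6. The supplementary assertions

### Agreement with Noether's definitions

Let $Q$ be primary. If $(ab)^n\in Q$ and $b\notin\sqrt Q$, then cancelling $b$ repeatedly gives $a^n\in Q$. So $\sqrt Q$ is prime in Noether's sense, which allows $R$ itself. If $\sqrt Q$ has generators $p_1,\dots,p_r$ with every $p_i^e\in Q$, then $(\sqrt Q)^{re}\subseteq Q$. Conversely, a prime that contains $Q$ and has a power in $Q$ both contains and is contained in $\sqrt Q$. Thus $\sqrt Q$ is her associated prime.

Noether also expresses isolation by the condition $A:L=A$ [N, Definition VI]. Every prime of $L$ contains $L$, so the next lemma shows that (d) covers this formulation too.

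**Lemma 4.** *If $A:L=A$, then no prime of $A$ contains $L$.*

*Proof.* In a type 3 decomposition of $A$, let $Q$ be a component and $B$ the intersection of the others. If $L\subseteq\sqrt Q$, then $L^k\subseteq Q$ for some $k$, so $BL^k\subseteq B\cap Q=A$. Cancelling $L$ repeatedly gives $B\subseteq A$, contrary to irredundancy. ∎

### Proof of (e)

**Types 1 and 2 are reduced.** Suppose $A^*$ can replace $A_i$, and let $\delta$ be division by the other components. Then $A^*\subseteq\delta A^*=\delta I=A_i$, by (1) and Lemma 1(ii).

**Type 4 is reduced.** Let $Q$ be a component and $B$ the intersection of the others. If $Q^*\supseteq Q$ and $Q^*\cap B=I$, then
$$Q^*\cap(Q+B)=Q+(Q^*\cap B)=Q.$$
Since $B\not\subseteq Q$, irreducibility gives $Q^*=Q$.

**Type 3 can be chosen reduced.** Among the primary decompositions with the fewest components, choose one that is maximal under componentwise inclusion. This is possible by the chain condition. Let $Q$ be a component and $B$ the intersection of the others. Take $Q^*\supseteq Q$ maximal subject to $Q^*\cap B=I$. It is proper, by irredundancy.

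If $b\notin\sqrt{Q^*}$ and $x\in(Q^*:b)\cap B$, then $bx\in Q^*\cap B\subseteq Q$. Since $b\notin\sqrt Q$, we get $x\in Q\cap B=I$. Maximality of $Q^*$ now gives $Q^*:b=Q^*$. So $Q^*$ is primary, and $Q^*=Q$ by our choice of decomposition.

**From type 1 to type 2.** Replace each component of the type 1 decomposition by its type 2 decomposition. Pieces of different components contain coprime ideals, so they are coprime and hence relatively prime. The result is therefore the type 2 decomposition of $I$.

**From type 2 to type 3.** Let $I=\bigcap A_i$ be of type 2, and let $\Sigma_i$ consist of the ideals contained in some prime of $A_i$. By Lemma 4, no member of $\Sigma_i$ contains an $A_k$ with $k\ne i$. Putting together type 3 decompositions of all the $A_k$ therefore shows that $A_i=I_{\Sigma_i}$.

By Lemma 2, in *every* type 3 decomposition of $I$, the components with radical in $\Sigma_i$ intersect to $A_i$. These groups are disjoint, because a component in the $k$th group contains $A_k$. They exhaust the components, by irredundancy.

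**From type 3 to type 4.** In a reduced decomposition of type 3, replace each component by a type 4 decomposition of it. Omitting any term would strictly enlarge one of the original components. So the result is irredundant, and hence of type 4.

**The product.** If $X+Y=R$, then $X\cap Y=(X\cap Y)(X+Y)\subseteq XY\subseteq X\cap Y$. For pairwise coprime $A_1,\dots,A_m$, multiplying the equations $A_1+A_k=R$ gives $A_1+A_2\cdots A_m=R$. Induction yields $\bigcap A_i=\prod A_i$. ∎

## 7. Two remarks

1. The existence argument for type 4 and Lemma 3 apply unchanged to submodules of a Noetherian module over any ring. This gives the extension of these two results in [N, §9].

2. Some counting argument such as Lemma 3 has to remain, because (c) contains the invariance of dimension. Let $V\neq0$ be a finitely generated vector space over a field $k$, and let $R=k\oplus V$ with $V^2=0$. Each hyperplane $H$ of $V$ is an irreducible ideal, since $R/H\cong k[t]/(t^2)$. The coordinate hyperplanes of any basis of $V$ form a type 4 decomposition of $0$.

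## References

[AM] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

[B] R. W. Berger, *Various notions of associated prime ideals*, arXiv:alg-geom/9408008.

[CQT] N. T. Cuong, P. H. Quy and H. L. Truong, *On the index of reducibility in Noetherian modules*, arXiv:1405.1136.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[K1] W. Krull, *Ein neuer Beweis für die Hauptsätze der allgemeinen Idealtheorie*, Math. Ann. 90 (1923), 55–64.

[K2] W. Krull, *Idealtheorie in Ringen ohne Endlichkeitsbedingung*, Math. Ann. 101 (1929), 729–744. Cited through [B].

[N] E. Noether, *Idealtheorie in Ringbereichen*, Math. Ann. 83 (1921), 24–66. English translation by D. Berlyne, arXiv:1401.2577.

[Y] Y. Yao, *Primary decomposition: compatibility, independence and linear growth*, arXiv:math/0209257.
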